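\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of contraction for small viscous shocks]{A short proof of the $L^2$-type contraction for small shocks of scalar viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kang's contraction theorem for small viscous shocks of scalar conservation laws with strictly convex flux: up to a shift, a weighted relative entropy does not increase, however large the perturbation is. The proof rests on two elementary bounds for the variance of a function on $(0,1)$. They yield an explicit nonlinear Poincar\'e inequality in a few lines, and one of them, applied to the relative entropy itself, controls all the large values of the solution at once.
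\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of a scalar conservation law $u_t+f(u)_x=0$ form shocks, and viscosity replaces each shock by a smooth layer. This article concerns the stability of such layers for the Cauchy problem
\begin{equation}\label{main}
u_t+f(u)_x=u_{xx},\quad t>0,\ x\in\bbr,\qquad u(0,x)=u_0(x),
\end{equation}
where $f\in C^3(\bbr)$ is strictly convex. Given $u_->u_+$, put
\[
\s:=\frac{f(u_-)-f(u_+)}{u_--u_+},\qquad A(u):=f(u)-\s u,
\]
so that $A(u_-)=A(u_+)$. The viscous shock joining these states is the traveling wave $S(x-\s t)$ whose profile solves
\begin{equation}\label{shock}
S'=A(S)-A(u_-),\qquad S(0)=\frac{u_-+u_+}{2}.
\end{equation}
It satisfies $S'<0$ and $S(\pm\infty)=u_\pm$.

The relative entropy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Leger \cite{Leger} used it to show that inviscid scalar shocks are $L^2$-contractive up to a shift. Kang and Vasseur \cite{KV17} proved the same for viscous shocks when $f$ is close to the Burgers flux, and showed that it fails for some convex fluxes. For general convex fluxes and small shocks, Kang \cite{Kang} recovered the contraction by replacing the $L^2$-distance with a weighted relative entropy, adapting the method of \cite{KV21} for the barotropic Navier--Stokes system. Kang and Oh \cite{KO} extended his theorem to planar shocks. We also mention \cite{BC} for the possible failure of weighted contraction for large viscous shocks, and \cite{KKS} for fluxes of cubic type.

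The proofs in \cite{Kang,KO} have two long parts. One is the nonlinear Poincar\'e inequality of \cite[Proposition 3.3]{KV21}, which is derived from a pointwise logarithmic estimate, an inequality for a specific polynomial in two variables, and a case analysis. The other is the treatment of large values: each term of the entropy balance is compared with its value at a truncated solution, by means of pointwise bounds and the exponential tails of $S$.

Our aim is a proof that needs neither part. The first is replaced by Lemma \ref{lem:poincare}, and the second by the single estimate \eqref{E2}. Both come from Lemma \ref{lem:var}. We keep the framework of \cite{KV21,Kang}: the weight, the variables $y$ and $W$, the use of a cut-off, and a saturated shift that reduces the problem to the case $|Y|\le\eps^2$ are all taken from there. No result of those papers is used. We take for granted only the standard well-posedness of \eqref{main} and the Cauchy--Lipschitz theorem.

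\subsection{Main result}
For a differentiable function $F$ we write
\[
F(u|v):=F(u)-F(v)-F'(v)(u-v).
\]

$\bullet$ {\bf Hypotheses:} The entropy $\eta:\bbr\to\bbr$ is smooth and satisfies the following.
\begin{itemize}
\item ($\cH$1): $\eta''\ge\alpha$ and $\eta''''\ge\alpha$ on $\bbr$, for some $\alpha>0$.
\item ($\cH$2): For each $\theta>0$ there is $C>0$ such that, whenever $u\in\bbr$ and $|v|\le\theta$,
\begin{enumerate}
\item[(i)] $|\eta'(u)-\eta'(v)|^2\mathbf 1_{\{|u|\le2\theta\}}+|\eta'(u)-\eta'(v)|\mathbf 1_{\{|u|>2\theta\}}\le C\eta(u|v)$,
\item[(ii)] $|f(u)-f(v)|\le C|\eta'(u)-\eta'(v)|$,
\item[(iii)] $|\eta''(u)-\eta''(v)|\le C|\eta'(u)-\eta'(v)|$.
\end{enumerate}
\end{itemize}
Such an entropy exists whenever $f$ grows at most exponentially; see \cite[Appendix A]{Kang}.

\begin{theorem}\label{thm}
Let $f\in C^3(\bbr)$ be strictly convex, let $\eta$ satisfy $(\cH1)$--$(\cH2)$, and let $f''(u_-)>0$. There is $\delta_0\in(0,1/2)$, depending only on $f,\eta,u_-$, with the following property.

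Let $\eps,\lambda>0$ satisfy $\delta_0^{-1}\eps<\lambda<\delta_0$, and let $S$ be the viscous shock from $u_-$ to $u_+:=u_--\eps$. Then there is a smooth increasing weight $a$, with $a(-\infty)=1$ and $a(+\infty)=1+\lambda$, such that for every $u_0\in L^\infty(\bbr)$ with $\int_\bbr\eta(u_0|S)\,dx<\infty$, the bounded solution $u$ of \eqref{main} satisfies
\begin{equation}\label{cont}
\int_\bbr a(x)\,\eta\big(u(t,x+X(t))|S(x)\big)\,dx\le\int_\bbr a(x)\,\eta\big(u_0(x)|S(x)\big)\,dx,\qquad t\ge0.
\end{equation}
Here $X$ is the unique solution of \eqref{X-def} that is absolutely continuous on every $[0,T]$. Moreover, for some function $h\ge0$,
\begin{equation}\label{est-shift}
\begin{gathered}
|\dot X(t)|\le\frac1{\eps^2}\big(1+h(t)\big)\quad\text{for a.e. }t>0,\\
\|h\|_{L^1(0,\infty)}\le4\int_\bbr\eta(u_0|S)\,dx\le\frac{2\lambda}{\delta_0\eps}\int_\bbr\eta(u_0|S)\,dx.
\end{gathered}
\end{equation}
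\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{Kang}, where uniqueness of the shift likewise refers to the equation defining it. That theorem also assumes a growth condition on $f$ and a fourth inequality in ($\cH$2), which we do not use. Since $2\lambda/(\delta_0\eps)>8$, the last bound in \eqref{est-shift} leaves room to make $h$ strictly positive, unless $u_0=S$.
\end{remark}

If $\delta_0$ may depend on a bound for the data, then ($\cH$2) can be dropped. This gives \cite[Corollary 1.1]{Kang}.

\begin{corollary}\label{coro}
Let $f\in C^3(\bbr)$ be strictly convex, let $\eta$ satisfy $(\cH1)$, and let $f''(u_-)>0$. For every $M>0$ there is $\delta_0=\delta_0(f,\eta,u_-,M)$ for which the conclusion of Theorem \ref{thm} holds for all data that also satisfy $\|u_0\|_{L^\infty(\bbr)}\le M$.
\end{corollary}

Section 2 contains the entropy balance and some pointwise estimates. In Section 3 we construct the shift and reduce both results to Proposition \ref{prop}, which is proved in Section 4.

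\medskip
$\bullet$ {\bf Notations:} We set
\[
\beta:=\eta''(u_-)>0,\qquad\gamma:=f''(u_-)>0,\qquad\rho:=\eps/\lambda.
\]
Thus $\lambda,\rho<\delta_0$ and $\eps=\lambda\rho$. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $f,\eta,u_-$. We always take $\delta_0$ small in terms of these data.

\section{Preliminaries}

\subsection{Small shock waves and the weight function}
Define
\begin{equation}\label{weight}
y(x):=\frac{u_--S(x)}{\eps},\qquad a(x):=1+\lambda y(x).
\end{equation}
The map $y$ is an increasing diffeomorphism from $\bbr$ onto $(0,1)$. The weight $a$ is as smooth as the profile; see Remark \ref{rem:smooth} for a $C^\infty$ weight when $f$ is only $C^3$.

By \eqref{shock} and the error formula for linear interpolation, $S'=\frac12f''(\zeta)(S-u_-)(S-u_+)$ for some $\zeta=\zeta(x)\in(u_+,u_-)$. By Rolle's theorem, $A'$ vanishes in $(u_+,u_-)$. Since $S''=A'(S)S'$, it follows that
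\begin{equation}\label{profile}
y'=\frac{\gamma\eps}{2}\big(1+O(\eps)\big)\,y(1-y),\qquad|A'(S)|\le C\eps,\qquad|S''|\le C\eps|S'|.
\end{equation}

\subsection{Relative entropy method}
For a function $u$ with $u-S\in H^1(\bbr)$, we write
\begin{gather*}
w:=u-S,\qquad p:=\eta'(u)-\eta'(S),\qquad E:=\eta(u|S),\\
Q:=\int_S^u\big(\eta'(s)-\eta'(S)\big)A'(s)\,ds=\int_S^u\eta''(s)\big(A(u)-A(s)\big)\,ds,\\
P:=\eta''(S)\big(A(u)-A(S)\big)-A'(S)p=\eta''(S)f(u|S)-A'(S)\,(\eta')(u|S),
\end{gather*}
and define
\begin{equation}\label{YR}
\begin{aligned}
Y(u)&:=-\int_\bbr a'E\,dx+\int_\bbr a\,\eta''(S)S'w\,dx,\\
\cR(u)&:=\int_\bbr a'Q\,dx-\int_\bbr aS'P\,dx-\int_\bbr a\,\eta''(u)w_x^2\,dx\\
&\qquad-\int_\bbr\Big(a'p+a\big(\eta''(u)-\eta''(S)\big)S'\Big)w_x\,dx.
\end{aligned}
\end{equation}

Let $u_0$ be as in Theorem \ref{thm}. Then $u_0-S\in L^2(\bbr)$, because $\eta(u|v)\ge\frac\alpha2|u-v|^2$. By standard parabolic theory, \eqref{main} has a unique bounded solution, $\|u\|_{L^\infty}\le\|u_0\|_{L^\infty}$, and for all $T>0$,
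\begin{equation}\label{reg}
u-S\in C([0,T];L^2)\cap L^2(0,T;H^1)\cap C((0,T];H^2)\cap C^1((0,T];L^2).
\end{equation}
We denote translates by $u^z(t,x):=u(t,x+z)$.

\begin{lemma}\label{lem:rel}
Let $X$ be absolutely continuous on $[0,T]$. Then $t\mapsto\int_\bbr a\,\eta(u^X|S)\,dx$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, and for a.e. $t$,
\begin{equation}\label{balance}
\frac{d}{dt}\int_\bbr a\,\eta(u^X|S)\,dx=(\dot X-\s)\,Y(u^X)+\cR(u^X).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{reg} and the boundedness of $u$, the function $(t,z)\mapsto\int a\,\eta(u^z|S)\,dx$ is continuous for $t\ge0$ and $C^1$ for $t>0$. Hence the chain rule applies. Writing $u$ for $u^X$ and using $S''=A(S)_x$, we find that the left side of \eqref{balance} equals
\[
\int_\bbr a\,p\,\Big((\dot X-\s)u_x-\big(A(u)-A(S)\big)_x+w_{xx}\Big)\,dx.
\]
Direct differentiation gives
\begin{gather*}
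pu_x=E_x+\eta''(S)S'w,\qquad p\big(A(u)-A(S)\big)_x=Q_x+S'P,\\
p_x=\eta''(u)w_x+\big(\eta''(u)-\eta''(S)\big)S'.
\end{gather*}
One integration by parts in each of the three terms yields \eqref{balance}.
\end{proof}

\subsection{Global estimates on the relative quantities}
Fix $r\in(0,1]$, depending only on $\eta$ and $u_-$, such that $\eta''\ge\frac{24}{25}\beta$ on $[u_--2r,u_-+2r]$. We may assume $\eps\le r$. Put
\[
\bar w:=\max\big(-r,\min(w,r)\big).
\]
The only purpose of this cut-off is the inequality
\begin{equation}\label{cut}
\beta\,\bar w_x^2\le\tfrac{25}{24}\,\eta''(u)\,w_x^2\quad\text{a.e.}
\end{equation}
The following expansions hold for all values of $u$, because their remainders are measured by powers of $E$ instead of $w$.

\begin{lemma}\label{lem:point}
For all $u\in\bbr$ and $S\in[u_+,u_-]$,
\begin{gather}
\bar w^2\le w^2\le CE,\qquad p^2\le C\eta''(u)E,\qquad|\eta''(u)-\eta''(S)|\le C|p|,\label{p1}\\
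|w-\bar w|+|(\eta')(u|S)|\le CE,\label{p2}\\
\Big|E-\frac\beta2\bar w^2\Big|+\Big|P-\frac{\beta\gamma}2\bar w^2\Big|\le C\big(\eps E+E^{3/2}\big),\label{p3}\\
\Big|Q-\frac{\beta\gamma}3\bar w^3\Big|\le C\big(\eps E+E^2\big).\label{p4}
\end{gather}
\end{lemma}

\begin{proof}
We use ($\cH$2) with $\theta=|u_-|+1$.

$\bullet$ {\it Proof of \eqref{p1}:} The first bound follows from $\eta''\ge\alpha$, and the third is (iii). Since $\eta''$ is convex and $\eta''(S)\le C\le C\eta''(u)/\alpha$, we have $\eta''(s)\le C\eta''(u)$ for $s$ between $S$ and $u$. Therefore
\[
p^2=2\int_S^u\big(\eta'(s)-\eta'(S)\big)\eta''(s)\,ds\le C\eta''(u)\int_S^u\big(\eta'(s)-\eta'(S)\big)\,ds=C\eta''(u)E.
\]

$\bullet$ {\it Proof of \eqref{p2}--\eqref{p4} for $|w|\le r$:} Here $\bar w=w$, and Taylor's formula gives
\[
E=\frac\beta2w^2+O(\eps w^2+|w|^3),\qquad f(u|S)=\frac\gamma2w^2+O(\eps w^2+|w|^3),
\]
and $(\eta')(u|S)=O(w^2)$. Since $A'(S)=O(\eps)$, we get $P=\frac{\beta\gamma}2w^2+O(\eps w^2+|w|^3)$ and
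\[
Q=\int_0^w\big(\beta s+O(\eps|s|+s^2)\big)\big(\gamma s+O(\eps+s^2)\big)\,ds=\frac{\beta\gamma}3w^3+O(\eps w^2+w^4).
\]
It remains to use $w^2\le CE$.

$\bullet$ {\it Proof of \eqref{p2}--\eqref{p4} for $|w|>r$:} Here $E\ge\alpha r^2/2$, so (i) and $w^2\le CE$ give $1+|w|+|p|\le CE$. For $s$ between $S$ and $u$, (ii) and $\eta''\ge\alpha$ give
\[
|A(s)-A(S)|\le C|\eta'(s)-\eta'(S)|\le C|p|.
\]
Hence $|P|\le C|p|$ by the first formula for $P$, and $|Q|\le Cp^2$ by the second formula for $Q$. The left sides of \eqref{p2} and \eqref{p3} are thus at most $CE$, and that of \eqref{p4} is at most $CE^2$. Since $E\le CE^{3/2}$ in this range, the proof is complete.
\end{proof}

\section{Proofs of Theorem \ref{thm} and Corollary \ref{coro}}

\subsection{Definition of the shift}
Let $\phi(s):=\max(-1,\min(s,1))$ and $\cR_+:=\max(\cR,0)$. We define $X$ by
\begin{equation}\label{X-def}
\dot X=\s-\phi\Big(\frac{Y(u^X)}{\eps^2}\Big)\Big(1+\frac2{\eps^2}\cR_+(u^X)\Big),\qquad X(0)=0.
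\end{equation}

\subsection{Existence of the shift}
Substituting $w_x=u_x-S'$ in \eqref{YR} and translating the variable of integration, we can write
\[
\cR(u^z)=\sum_{j=0}^2\int_\bbr b_j(x-z,u)\,(u_x)^j\,dx,\qquad Y(u^z)=\int_\bbr b_3(x-z,u)\,dx.
\]
Here $b_2(x,u)=-a(x)\eta''(u)$, and every term of $b_0,b_1,b_3$ contains a factor $a'$ or $S'$. Let $K$ denote constants that may also depend on $\eps,\lambda$ and $\|u_0\|_{L^\infty}$. By \eqref{weight} and \eqref{profile}, $|a'|+|a''|+|S''|\le K|S'|$. So, on the range of $u$, the quantity $|b_j|+|\partial_xb_j|$ is at most $K$ for $j=2$ and at most $K|S'(x)|$ for $j\ne2$. Since $S'\in L^1\cap L^2$, we obtain
\[
|Y(u^z)|+|\partial_zY(u^z)|\le K,\qquad|\cR(u^z)|+|\partial_z\cR(u^z)|\le K\big(1+\|u_x(t)\|_{L^2}^2\big).
\]
The right side of \eqref{X-def} is therefore bounded and Lipschitz in $X$, with constants that are integrable on $(0,T)$ by \eqref{reg}. It is also continuous in $t>0$. The Cauchy--Lipschitz theorem, in Carath\'eodory's form, gives a unique absolutely continuous solution on every $[0,T]$.

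\subsection{Proof of Theorem \ref{thm} from a main proposition}

\begin{proposition}\label{prop}
There are $\delta_0,C_0>0$, depending only on $f,\eta,u_-$, such that for $\delta_0^{-1}\eps<\lambda<\delta_0$ and every $u$ with $u-S\in H^1(\bbr)$,
\[
|Y(u)|\le\eps^2\quad\Longrightarrow\quad\cR(u)\le\frac{C_0}{\eps}\,Y(u)^2.
\]
\end{proposition}

Assume this for now. Since $\eps<\delta_0^2$, we may decrease $\delta_0$ so that $2C_0\eps\le1$ and $1+|\s|\le\eps^{-2}$. We claim that, along $u^X$,
\[
(\dot X-\s)Y\le-2\cR_+.
\]
If $|Y|\ge\eps^2$, this is immediate from \eqref{X-def}. If $|Y|\le\eps^2$, then $(\dot X-\s)Y\le-Y^2/\eps^2\le-2\cR_+$ by Proposition \ref{prop}. Integrating \eqref{balance}, we get
\[
\int_\bbr a\,\eta(u^X|S)(t)\,dx+\int_0^t\cR_+(u^X)\,d\tau\le\int_\bbr a\,\eta(u_0|S)\,dx.
\]
This proves \eqref{cont}. With $h:=2\cR_+(u^X)$ it also proves \eqref{est-shift}, because $a\le2$, $|\dot X|\le|\s|+1+\eps^{-2}h$ and $\lambda/(\delta_0\eps)>\delta_0^{-2}>4$. \qed

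\subsection{Proof of Corollary \ref{coro}}
Hypothesis ($\cH$2) enters only through Lemma \ref{lem:point}. For $u,v$ in a fixed compact interval, the inequalities (ii), (iii) and $|\eta'(u)-\eta'(v)|^2\le C\eta(u|v)$ follow from $\eta''\ge\alpha$ and the mean value theorem. Hence Lemma \ref{lem:point} and Proposition \ref{prop} hold under the restriction $|u|\le M$, with constants depending on $M$. The solution obeys this restriction by the maximum principle. \qed

\section{Proof of Proposition \ref{prop}}

\subsection{Ideas of proof}
In the variable $y$, the condition $|Y|\le\eps^2$ forces $\|E\|_{L^1(0,1)}\le C\rho^2$. The largest remainder in Lemma \ref{lem:point} is $E^2$. Inequality \eqref{sob} below, applied to $E$, bounds $\int E^2$ essentially by $\|E\|_{L^1}$ times the dissipation, so every remainder is negligible. What is left is a cubic functional of $W=\bar w/\rho$. We write it in terms of the covariance of $W$ and $W^2+2W$, and use \eqref{sob} once more.

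From now on, integrals and norms are taken over $(0,1)$ with respect to $dy$, unless otherwise indicated. We write $\Cov(g_1,g_2):=\int g_1g_2-\int g_1\int g_2$ and $\Var(g):=\Cov(g,g)$.

\subsection{A nonlinear Poincar\'e inequality}

\begin{lemma}\label{lem:var}
If $g$ is bounded and locally absolutely continuous on $(0,1)$, then
\begin{align}
\sqrt{\Var(g)}&\le\int\sqrt{y(1-y)}\,|g'|,\label{sob}\\
\Var(g)&\le\frac12\int y(1-y)|g'|^2.\label{poin}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
\Var(g)=\iint_{0<s<t<1}\Big(\int_0^1\mathbf 1_{\{s<y<t\}}\,g'(y)\,dy\Big)^2ds\,dt.
\]
For fixed $y$, the set of pairs $(s,t)$ with $0<s<y<t<1$ has area $y(1-y)$. So \eqref{sob} is Minkowski's integral inequality. For \eqref{poin}, bound the square by $(t-s)\int_s^t|g'|^2\,dy$ and use $\int_0^y\int_y^1(t-s)\,dt\,ds=\frac12y(1-y)$.
\end{proof}

Both inequalities are classical. They are the isoperimetric Sobolev inequality and the Poincar\'e inequality on the two-dimensional sphere, for functions of the height alone. The second is \cite[Lemma 2.9]{KV21}; see \cite{SW} for related covariance inequalities. Applying an inequality like \eqref{sob} to a square, as we do below, is the familiar way of proving Ladyzhenskaya's inequality \cite{Lad}.

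The next lemma takes the place of \cite[Proposition 3.3]{KV21}. What matters is that $2\sqrt2<3$.

\begin{lemma}\label{lem:poincare}
Let $W$ be bounded and locally absolutely continuous on $(0,1)$, and put
\[
m:=\int W,\qquad n:=\int W^2,\qquad Z:=n+2m,\qquad I:=\int y(1-y)|W'|^2.
\]
If $I<\infty$, then
\begin{equation}\label{nlp}
n+\frac23\int W^3\le\frac{2\sqrt2}{3}\,I-\frac n3+\frac23|Z|\sqrt n\,\big(1+\sqrt I\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=W^2+2W$. Then $\Cov(W,g)=\int W^3+2n-mZ$, that is,
\begin{equation}\label{cov}
n+\frac23\int W^3=\frac23\Cov(W,g)-\frac n3+\frac23mZ.
\end{equation}
Since $g'=2(1+W)W'$ and $\int(1+W)^2=1+Z$, inequality \eqref{sob} and the Cauchy--Schwarz inequality give
\[
\sqrt{\Var(g)}\le2\sqrt{1+Z}\,\sqrt I\le(2+|Z|)\sqrt I.
\]
Also $\Var(W)\le\min(I/2,\,n)$ by \eqref{poin}. Hence
\[
\Cov(W,g)\le\sqrt{\Var(W)\Var(g)}\le\sqrt2\,I+|Z|\sqrt{nI}.
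\]
Insert this and $|m|\le\sqrt n$ into \eqref{cov}.
\end{proof}

\subsection{Control of the remainders}
Let $u-S\in H^1(\bbr)$ and $|Y(u)|\le\eps^2$. We regard all quantities as functions of $y$, still writing $y'$ for $dy/dx$, and set
\[
N:=\frac1{\rho^2}\int E,\qquad D:=\frac1{\beta\rho^2}\int y(1-y)\,\eta''(u)\,w_y^2,\qquad\Lambda:=N+D.
\]
These are finite by \eqref{profile}, since $u$ is bounded and $w\in H^1(\bbr)$. As $a'\,dx=\lambda\,dy$, $S'\,dx=-\eps\,dy$ and $\eps=\lambda\rho$, the definitions \eqref{YR} become
\begin{align}
-\frac{Y}{\eps\rho}&=N+\frac1\rho\int a\,\eta''(S)\,w,\label{Yy}\\
\frac{\cR}{\eps\rho^2}&=\frac1{\rho^3}\int Q+\frac1{\rho^2}\int aP-\frac1{\rho^2}\int a\,\frac{y'}{\eps}\,\eta''(u)\,w_y^2\label{Ry}\\
&\qquad-\frac1{\rho^2}\int\frac{y'}{\eps}\Big(\lambda p-\eps a\big(\eta''(u)-\eta''(S)\big)\Big)w_y.\notag
\end{align}

$\bullet$ {\bf The $L^1$ bound on $E$:} By \eqref{p1}, $\int|w|\le C\rho\sqrt N$. Thus \eqref{Yy} and $|Y|\le\eps^2$ give $N\le\lambda+C\sqrt N$, and so
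\begin{equation}\label{E1}
N\le C.
\end{equation}

$\bullet$ {\bf The $L^2$ bound on $E$:} From $p^2\le C\eta''(u)E$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{pw}
\int\sqrt{y(1-y)}\,|p\,w_y|\le C\rho^2\sqrt{ND}.
\end{equation}
Since $S_y=-\eps$, we have $E_y=p\,w_y-\eps\,(\eta')(u|S)$. Therefore \eqref{sob}, \eqref{pw} and \eqref{p2} yield
\begin{equation}\label{E2}
\|E\|_{L^2}\le\int E+\sqrt{\Var(E)}\le C\rho^2\big(N+\sqrt{ND}\big)\le C\rho^2\sqrt{N\Lambda}.
\end{equation}
Using \eqref{E1}, \eqref{E2} and $\int E^{3/2}\le\|E\|_{L^1}^{1/2}\|E\|_{L^2}$, we can now integrate the remainders of \eqref{p3} and \eqref{p4}:
\begin{align}
\frac1{\rho^2}\int\big(\eps E+E^{3/2}\big)&\le\eps N+C\rho\sqrt{N\Lambda}\le C\delta_0\sqrt{N\Lambda},\label{rem1}\\
\frac1{\rho^3}\int\big(\eps E+E^2\big)&\le\lambda N+C\rho\Lambda\le C\delta_0\Lambda.\label{rem2}
\end{align}
Note that $\sqrt{N\Lambda}$ is bounded both by $\Lambda$ and by $C\sqrt\Lambda$.

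\subsection{Conclusion}
Let $W:=\bar w/\rho$, and let $m,n,Z,I$ be as in Lemma \ref{lem:poincare}. By \eqref{p1}, \eqref{cut}, \eqref{p3} and \eqref{rem1},
\begin{equation}\label{nI}
n\le CN,\qquad I\le\frac{25}{24}D,\qquad\Big|N-\frac\beta2n\Big|\le C\delta_0\sqrt{N\Lambda}.
\end{equation}

$\bullet$ {\bf Expansion of $Y$:} Since $|a\eta''(S)-\beta|\le C\lambda$, it follows from \eqref{p2} and \eqref{E1} that
\[
\Big|\frac1\rho\int a\,\eta''(S)\,w-\beta m\Big|\le\frac C\rho\int\big(\lambda|w|+E\big)\le C\big(\lambda\sqrt N+\rho N\big)\le C\delta_0\sqrt\Lambda.
\]
Together with \eqref{Yy} and \eqref{nI}, this gives $-Y/(\eps\rho)=\frac\beta2Z+O(\delta_0\sqrt\Lambda)$. Hence
\begin{equation}\label{Z}
|Z|\le C\,\frac{|Y|}{\eps\rho}+C\delta_0\sqrt\Lambda.
\end{equation}

$\bullet$ {\bf Expansion of $\cR$:} We take the four terms of \eqref{Ry} in order, with their signs.
\begin{enumerate}
\item By \eqref{p4} and \eqref{rem2}, the first equals $\frac{\beta\gamma}3\int W^3+O(\delta_0\Lambda)$.
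\item By \eqref{p3}, \eqref{rem1} and $|a-1|\le\lambda$, the second equals $\frac{\beta\gamma}2n+O(\delta_0\Lambda)$.
\item By \eqref{profile} and $a\ge1$, the third is at most $-\frac{\beta\gamma}2(1-C\eps)D$.
\item By \eqref{profile}, \eqref{p1} and \eqref{pw}, the fourth is at most
\[
C\lambda\rho^{-2}\int y(1-y)|p\,w_y|\le C\delta_0\Lambda.
\]
\end{enumerate}
Adding them, we obtain
\begin{equation}\label{R}
\frac2{\beta\gamma}\,\frac{\cR}{\eps\rho^2}\le n+\frac23\int W^3-D+C\delta_0\Lambda.
\end{equation}

$\bullet$ {\bf End of the proof:} We apply Lemma \ref{lem:poincare} to \eqref{R}. We have $\frac{2\sqrt2}3\cdot\frac{25}{24}<\frac{99}{100}$, and $\sqrt n\,(1+\sqrt I)\le C\sqrt\Lambda$ by \eqref{E1} and \eqref{nI}. So \eqref{nI} and \eqref{Z} give
\begin{align*}
\frac2{\beta\gamma}\,\frac{\cR}{\eps\rho^2}&\le-\frac D{100}-\frac{2N}{3\beta}+C|Z|\sqrt\Lambda+C\delta_0\Lambda\\
&\le-(c-C\delta_0)\Lambda+C\,\frac{|Y|}{\eps\rho}\sqrt\Lambda.
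\end{align*}
Choose $\delta_0$ with $C\delta_0\le c/2$. By Young's inequality the right side is at most $CY^2/(\eps\rho)^2$. Therefore $\cR\le C_0Y^2/\eps$, which proves Proposition \ref{prop}. \qed

\begin{remark}\label{rem:smooth}
If $f$ is only $C^3$, the weight \eqref{weight}, which is the one used in \cite{Kang}, is only $C^4$. For a $C^\infty$ weight take $a:=1+\lambda\,\varphi*y$, where $\varphi$ is a smooth probability density supported in $[-1,1]$. Since $|y''|\le C\eps y'$, we have $a'=\lambda(1+O(\eps))y'$ and $|a''|\le C\eps a'$. Lemma \ref{lem:rel} and Section 3 are unchanged. In \eqref{Yy}--\eqref{Ry} the integrands $E$, $Q$ and $p$ acquire a factor $1+O(\eps)$. This does not affect the estimates, because $\eps E$ is already a remainder in \eqref{p3}, and $\eps|Q|\le C(\eps E+E^2)$ by \eqref{p4}.
\end{remark}

\begin{remark}
In Section 4 of the arXiv version of \cite{Kang}, large values are handled through a pointwise bound on the part of $p$ beyond the truncation level. That bound is obtained by estimating an integral of $|p_x|^2$ by the dissipation $\int_\bbr a\,|p_x|^2/\eta''(u)\,dx$. As written, this step needs an upper bound on $\eta''(u)$, which under ($\cH$1) depends on $\|u\|_{L^\infty}$. Differentiating $E$ instead of $p$ avoids the issue: \eqref{pw} uses only $p^2\le C\eta''(u)E$, which holds uniformly in $u$.
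\end{remark}

\end{document}
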